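\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{\bf Classification of the factorized Leonard pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The factorized $A_2$-Leonard pairs of Cramp\'e and Zaimi are classified for every size $N$ of the triangular domain. The conjecture that they all come from the ($q$-)Hahn and dual ($q$-)Hahn polynomials is shown to fail for every $N\geq2$. For $N\geq4$, the list is completed by a family of Racah kind, a family of $q$-Racah kind and a sign twist. The factorized $A_M$-Leonard pairs are also classified for all $M\geq3$ and $N\geq4$. The ($q$-)Racah polynomials do not occur in these ranks, and one family exists only for $M=3$.
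\end{abstract}

\begin{center}\textbf{MSC2020:} 33C80; 33C45; 33D50; 15A21\end{center}

\section{Introduction}

This paper establishes an analog of Leonard's theorem for the factorized Leonard pairs.

Leonard's theorem \cite{Leo} identifies the finite systems of orthogonal polynomials which also obey a three-term difference equation. In the formulation of Terwilliger \cite{Ter}, it is a classification of the Leonard pairs. Iliev and Terwilliger \cite{IT} proposed a version of these pairs in rank $M$, in which the eigenspaces are indexed by a simplex of size $N$ and tridiagonality is replaced by adjacency in the root lattice $A_M$. Such pairs arise from multivariate $P$- and $Q$-polynomial association schemes \cite{BKZZ}.

Cramp\'e and Zaimi \cite{CZ} singled out the factorized pairs, whose transition matrices are products of univariate polynomials in the manner of Tratnik \cite{Tra}. Their main theorem \cite[Theorem 4.3]{CZ} gives sufficient conditions for two families of parameter arrays to produce a factorized $A_2$-Leonard pair. They verified these conditions for the ($q$-)Hahn/dual ($q$-)Hahn arrays and their limits. They conjectured that the arrays in each family are always of one kind \cite[Conjecture 6.1]{CZ} and that their list is complete \cite[Conjecture 9.1]{CZ}; in particular, they expected no ($q$-)Racah polynomials. They also defined factorized $A_M$-Leonard pairs and left their study open.

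We prove the first conjecture, disprove the second for every $N\geq2$, and obtain the complete list for all $N$ (Theorems \ref{thm:main} and \ref{thm:small}, Corollary \ref{cor:conj}). We then construct and classify the factorized $A_M$-Leonard pairs for $M\geq3$ and $N\geq4$ (Theorem \ref{thm:M}). No genericity is assumed, and $q$ may be a root of unity.

The closest earlier results concern a single contiguity relation. Tanaka \cite{Tan} classified the descendents of a Leonard system. Cramp\'e, Morey, Vinet and Zaimi \cite{CMVZ} classified the $A_2$-contiguity relations and identified them with Christoffel transforms. Lemmas \ref{lem:cont} and \ref{lem:BI} and Proposition \ref{prop:L}(c) below are versions of their results, with short proofs in our notation. The problem solved here is to decide when chains of such relations fit together. The general ($q$-)Racah polynomials of Tratnik type are known to be bispectral \cite{GI,Il}, but in two variables their relations have nine terms, whereas $A_2$ allows seven. Multivariate $q$-Krawtchouk polynomials are studied in \cite{GPV}. On other domains, factorized pairs on a rectangle are considered in \cite{BC}, and Zhu \cite{Zhu} obtains $A_3$-Leonard pairs on a non-simplicial polyhedron from Dunkl's products of two $q$-Hahn polynomials and a $q$-Krawtchouk polynomial.

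Section \ref{sec:LP} puts Leonard pairs in a normal form adapted to contiguity. Section \ref{sec:def} recalls the factorized pairs. Section \ref{sec:con} gives necessary and sufficient constraints in rank two, and Section \ref{sec:list} lists their solutions and the associated polynomials. Higher ranks are treated in Section \ref{sec:M}, and Section \ref{sec:out} indicates what remains open. We work over $\mathbb{C}$.

\section{Leonard pairs}\label{sec:LP}

\subsection{Leonard systems and their descendents}

A Leonard system $\Lambda$ of diameter $d$ is a pair of operators $(A,A^\star)$ on a space of dimension $d+1$, with ordered eigenlines, each operator being irreducible tridiagonal on the eigenlines of the other. Let $t_x$ and $t_i^\star$ be the eigenvalues of $A$ and $A^\star$, called the eigenvalues and dual eigenvalues of $\Lambda$. Exchanging the two operators gives the dual system $\Lambda^\star$. We use the following standard facts \cite{Ter,Ter04}.

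The $t_x$ are distinct, as are the $t^\star_i$. The ratios $(t_{x+2}-t_{x-1})/(t_{x+1}-t_x)$ and the same ratios for $t^\star$ have a common value $\beta+1$. The space can be identified with the space $\cF_d$ of functions on $\{0,\dots,d\}$ so that $A$ is the multiplication by $t$ and
\begin{equation}\label{eq:model}
(A^\star f)(x)=t_0^\star f(x)+B_x\big(f(x+1)-f(x)\big)+D_x\big(f(x-1)-f(x)\big),\qquad B_d=D_0=0 .
\end{equation}
Both operators are self-adjoint for $\sum_x w(x)f(x)g(x)$, where the \emph{weight} $w$ is defined by $w(x)B_x=w(x+1)D_{x+1}$ and $\sum_xw(x)=1$. Let $\cP_i$ be the space of polynomials in $t$ of degree at most $i$. The $i$-th eigenfunction of $A^\star$ is the orthogonal polynomial of degree $i$,
\begin{equation}\label{eq:u}
u(x,i)=\sum_{k=0}^i\prod_{l=0}^{k-1}\frac{(t_x-t_l)(t^\star_i-t^\star_l)}{\varphi_{l+1}} ,
\end{equation}
where the scalars $\varphi_k$ are the same for $\Lambda$ and $\Lambda^\star$. If $w^\star$ is the weight of $\Lambda^\star$, then $w^\star(0)=w(0)$, and the orthonormal eigenbases are related by the orthogonal matrix
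\begin{equation}\label{eq:O}
O(x,i)=u(x,i)\sqrt{w(0)}\sqrt{w(x)/w(0)}\sqrt{w^\star(i)/w^\star(0)} ,
\end{equation}
with any choice of the square roots. Conversely, an irreducible tridiagonal operator on $\cF_d$ which has distinct eigenvalues and preserves every $\cP_i$ defines a Leonard system, by the three-term recurrence of orthogonal polynomials.

A tridiagonal matrix which commutes with an irreducible tridiagonal matrix is an affine function of it. Hence $t$ and $w$ determine $A^\star$ up to an affine transformation. We call $\bar\Lambda$ the \emph{descendent} of $\Lambda$ if its eigenvalues are $t_0,\dots,t_{d-1}$ and its weight is $\bar w(x)\propto(t_x-t_d)w(x)$. (In the terminology of \cite{Tan}, $\bar\Lambda^\star$ is a $0$-descendent of $\Lambda^\star$.)

\begin{lemm}\label{lem:cont}
Let $\Lambda,\bar\Lambda$ have eigenvalues $t_0,\dots,t_d$ and $t_0,\dots,t_{d-1}$, and let $Z:\cF_d\to\cF_{d-1}$ be a non-zero map commuting with $t$. Then $Zu(\cdot,i)\in\spn(\bar u(\cdot,i),\bar u(\cdot,i-1))$ for all $i$ if and only if $Z$ is a multiple of the restriction and $\bar\Lambda$ is the descendent of $\Lambda$. In that case the coefficient of $\bar u(\cdot,i)$ is non-zero for $i<d$.
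\end{lemm}
\begin{proof}
The map $Z$ is the restriction followed by the multiplication by a function, and the condition for $i=0$ says that this function is constant. The conditions for $i\geq2$ imply that $\bar w/w$, extended by $0$ at $x=d$, is $w$-orthogonal to $u(\cdot,i)$. It thus lies in $\cP_1$ and is proportional to $t-t_d$. Conversely, for the descendent, $u(\cdot,i)$ is $\bar w$-orthogonal to $\cP_{i-2}$. The last claim follows from the degrees.
\end{proof}

\begin{lemm}\label{lem:BI}
A Leonard system with $d=3$ and $\beta=-2$ has no descendent.
\end{lemm}
\begin{proof}
Here $t_0+t_1=t_2+t_3$, so the function $(0,0,1,1)\propto(t-t_0)(t-t_1)$ lies in $\cP_2$. Its image $(0,B_1,-D_2,0)$ under $A^\star-t_0^\star$ lies in $\cP_2$, hence is proportional to $(t-t_0)(t-t_3)$, and it is $w$-orthogonal to $1$. A descendent would therefore have $\bar u(\cdot,1)\propto t-t_0$, contrary to $\bar u(0,1)=1$.
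\end{proof}

\subsection{A normal form}

For $p\neq0$ put
\[
q=p^{-2},\qquad [n]=\frac{p^n-p^{-n}}{p-p^{-1}},\qquad \{n\}=p^n+p^{-n},\qquad (n)_q=\frac{1-q^n}{1-q}=p^{1-n}[n],
\]
with the limiting values at $q=1$. The factorials $[n]!$ and $(n)_q!$ are defined as usual.

Let $t_0,\dots,t_N$, $N\geq2$, be the eigenvalues of a Leonard system with $\beta\neq-2$; for $N=2$ we set $\beta=2$. Choose $p$ with $[2]^2=\beta+2$. Setting $\tau_{2x+1}=t_{x+1}-t_x$ and $\tau_{2x}=(t_{x+1}-t_{x-1})/[2]$, we obtain sequences which extend to $\mathbb{Z}$ with
\begin{equation}\label{eq:tau}
\tau_{n+1}+\tau_{n-1}=[2]\tau_n,\qquad t_x-t_y=[x-y]\tau_{x+y} .
\end{equation}
We call $(p,\tau)$ the \emph{lattice} of $t$. The eigenvalues are distinct exactly when $[n]\neq0$ for $1\le n\le N$ and $\tau_n\neq0$ for $1\le n\le2N-1$, which is always assumed. The number $\Delta=\tau_n^2-\tau_{n-1}\tau_{n+1}$ is independent of $n$. It vanishes if and only if $\tau_n\propto p^{\pm n}$, and we then call the lattice \emph{geometric}.

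For $\bv=(v_0,v_1,v_2)$ put $Q_x^\pm=v_2\tau_{2x}\pm(v_0+v_1t_x)$. Since $\tau_1\tau_2\ne0$, the numbers $Q_0^+,Q_1^-,Q_1^+$ are linear coordinates for $\bv$. For $d\leq N$, let $L_d$ be the operator \eqref{eq:model} with $t_0^\star=0$ and
\begin{equation}\label{eq:BD}
B_x=\frac{[d-x]\,\tau_x\,Q_x^+}{\tau_{2x}\tau_{2x+1}}\quad(x<d),\qquad
D_x=\frac{[x]\,\tau_{x+d}\,Q_x^-}{\tau_{2x}\tau_{2x-1}}\quad(x>0).
\end{equation}
Here and below, $\tau_0/\tau_0$ and $\tau_{2d}/\tau_{2d}$ mean $1$. We call $\bv$ \emph{admissible} if
\[
Q_x^+Q_{x+1}^-\neq0\quad(0\le x<N),\qquad v_1[n]\neq v_2\{n\}\quad(2-N\le n\le N).
\]

\begin{prop}\label{prop:L}
\textup{(a)} If $\bv$ is admissible, each $(t,L_d)$ is a Leonard system, with
\begin{equation}\label{eq:array}
t^\star_k=[k]\tau^\star_k,\qquad \tau_n^\star=v_1[d+1-n]-v_2\{d+1-n\},\qquad \varphi_k=[k][d+1-k]Q^+_{k-1}.
\end{equation}
\textup{(b)} Every Leonard system with eigenvalues $t_0,\dots,t_N$ has $A^\star=t_0^\star+L_N$ for a unique admissible $\bv$.\\
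\textup{(c)} The descendent of $(t,L_d)$ is $(t,L_{d-1})$.
\end{prop}
\begin{proof}
Let $\psi_k(x)=\prod_{l<k}(t_x-t_l)$ and $m=k-1$. Every solution of the recurrence \eqref{eq:tau} satisfies $[b-a]\tau_c+[c-b]\tau_a+[a-c]\tau_b=0$ and $\tau_{a+b}+\tau_{a-b}=\{b\}\tau_a$. These identities give
\begin{align*}
\tau_x\big(\psi_k(x+1)-\psi_k(x)\big)&=[k]\tau_{2x+1}\tau_{x+m}\psi_m(x),\\
[x]\big(\psi_k(x)-\psi_k(x-1)\big)&=[k]\tau_{2x-1}[x-m]\psi_m(x),\\
[d-x]\tau_{x+m}+[x-m]\tau_{x+d}&=[d-m]\tau_{2x},\\
[d-x]\tau_{x+m}-[x-m]\tau_{x+d}&=[d-m]\tau_{2m}-\{d-m\}(t_x-t_m).
\end{align*}
Hence $L_d\psi_k=t_k^\star\psi_k+\varphi_k\psi_{k-1}$; if $\tau_0\tau_{2d}=0$, this follows by continuity in $\tau$. Since $t^\star_k-t^\star_l=[k-l]\tau^\star_{k+l}$, admissibility means that $L_N$ is irreducible with distinct eigenvalues, and it implies the same for every $L_d$. This proves (a).

A tridiagonal operator $L$ on $\cF_N$ with $L1=0$ is determined by $Lt$ and $Lt^2$. If it preserves $\cP_1$ and $\cP_2$, these involve five coefficients. Moreover $L((t-t_0)(t-t_1))$ vanishes at $0$ and $L((t-t_N)(t-t_{N-1}))$ vanishes at $N$, which prescribes two values of $Lt^2$ in terms of $Lt$. Such operators thus form a space of dimension at most three. As $\bv\mapsto L_N$ is injective, (b) follows.

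Replacing $d$ by $d-1$ multiplies $B_x/D_{x+1}$ by $\frac{[d-x-1]\tau_{x+d+1}}{[d-x]\tau_{x+d}}=\frac{t_{x+1}-t_d}{t_x-t_d}$, which is (c).
\end{proof}

The change $p\to p^{-1}$ affects neither $\tau$ nor $L_d$. The change $p\to-p$, $v_2\to-v_2$ multiplies $\tau_n$ by $(-1)^{n-1}$ and $L_d$ by $(-1)^{d-1}$.

\subsection{Three special operators}

For $d\geq1$, the difference between the first two diagonal entries of $L_d$ is
\begin{equation}\label{eq:h}
h(d)=B_1+D_1-B_0=\frac{Q_1^--Q_0^+}{\tau_1}\,[d]+\frac{\tau_1Q_1^+-\tau_3Q_1^-}{\tau_2\tau_3}\,[d-1] ,
\end{equation}
where we used $\tau_{d+1}=[d]\tau_2-[d-1]\tau_1$.

\paragraph{Bipartite operators.} By \eqref{eq:h}, $h$ vanishes at two consecutive integers only for one line of vectors $\bv$. Since $\tau_{2x+1}-\tau_{2x-1}-(\beta-2)t_x$ is constant, this line is spanned by $Q_x^\pm=\tau_{2x\pm1}$, for which $v_1=(\beta-2)/2$ and $v_2=[2]/2$. Then $B_x+D_x=[d]$, and $\sB_d=L_d+[d]$ has zero diagonal:
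\begin{equation}\label{eq:B}
(\sB_df)(x)=\frac{[d-x]\tau_x}{\tau_{2x}}f(x+1)+\frac{[x]\tau_{x+d}}{\tau_{2x}}f(x-1).
\end{equation}
We call the corresponding systems \emph{bipartite}. The eigenvalues of $\sB_d$ are $[d-2i]$. Their lattice $\tau_n^\star=-\{d-n\}$ is geometric only if $q=1$.

\paragraph{Racah operators.} Let $p=1$, $\tau_n=n+\gamma$ and $t_x=x(x+\gamma)$. Then $Q^+$ is an arbitrary polynomial of degree at most two in $z=\tau_{2x}$, and $Q^-(z)=-Q^+(-z)$. The choice $Q_x^+=\tau_{2x+1}(\mu+\nu x)$ gives $B_x+D_x=\mu d-\nu t_x$. By \eqref{eq:h}, this plane of vectors $\bv$ is exactly the set where $h$ is constant. The operator $\sR_d=L_d+\mu d$ reads
\begin{equation}\label{eq:R}
(\sR_df)(x)=\frac{(d-x)(\mu+\nu x)\tau_x}{\tau_{2x}}f(x+1)+\nu t_xf(x)+\frac{x(\mu-\nu\tau_x)\tau_{x+d}}{\tau_{2x}}f(x-1).
\end{equation}

\paragraph{Hahn operators.} Let $\tau_n\propto p^n$, so that $t_x$ is affine in $(-x)_q$. By \eqref{eq:BD}, the coefficients of $\sH_d=p^{-d}L_d$ have the form
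\begin{equation}\label{eq:H}
B_x=\mathsf b_x\,(d-x)_q,\qquad D_x=\mathsf d_x,
\end{equation}
with $\mathsf b_x,\mathsf d_x$ independent of $d$. For $q\neq1$ and $t_x=q^{-x}$, formula \eqref{eq:array} becomes, for $\sH_d$,
\begin{equation}\label{eq:Harray}
t_k^\star=\alpha_1q^d(q^{-k}-1)+\alpha_2(q^k-1),\qquad \varphi_k=(1-q^k)(1-q^{d-k+1})(\alpha_3-\alpha_1q^{-k}),
\end{equation}
where $\alpha_1,\alpha_2,\alpha_3$ are linear coordinates for $\bv$ which do not depend on $d$.

\section{Definitions and properties}\label{sec:def}

Let $\cD=\{\bx\in\mathbb{Z}_{\geq0}^M : |\bx|\leq N\}$, where $|\bx|=x_1+\dots+x_M$, and let $\epsilon_a$ be the unit vectors. An operator is \emph{local} for a decomposition into lines indexed by $\cD$ if it shifts the index only by $0$, $\pm\epsilon_a$ or $\epsilon_a-\epsilon_b$. We restate \cite[Definitions 3.3 and 8.2]{CZ} as follows.

\begin{defi}
Let $V=\bigoplus_{\bx\in\cD}V_\bx=\bigoplus_{\bi\in\cD}V^\star_\bi$ be two decompositions into lines, both orthogonal for a non-degenerate symmetric bilinear form. Let $X_1,\dots,X_M$ be diagonal for the first and local for the second, and let $X_1^\star,\dots,X_M^\star$ be diagonal for the second and local for the first. Their spans $(H,H^\star)$ form a factorized $A_M$-Leonard pair if:
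\begin{itemize}
\item[\textup{(F1)}] the eigenvalue of $X_a$ depends only on $x_{\le a}=(x_1,\dots,x_a)$ and is injective in $x_a$; that of $X_a^\star$ depends only on $i_{\geq a}$ and is injective in $i_a$;
\item[\textup{(F2)}] $[X_a,X_b^\star]=0$ for $a<b$;
\item[\textup{(F3)}] for each $a$, the common eigenspaces $V^{(a)}_{(x_{\le a},i_{>a})}$ of $X_1,\dots,X_a,X^\star_{a+1},\dots,X_M^\star$ are lines;
\item[\textup{(F4)}] for fixed $x_{<a}$ and $i_{>a}$, the tridiagonal matrices of $X_a$ on $V^{(a-1)}$ and of $X_a^\star$ on $V^{(a)}$ are irreducible.
\end{itemize}
\end{defi}

Three comments connect this with the wording of \cite{CZ}. First, the labels in (F3) fill $\cD$. Indeed, counting dimensions shows that their number and the total of their coordinates are those of $\cD$, and $\cD$ is the only set of its size with minimal total. Second, one of the matrices in (F4) is irreducible if and only if the other one is, because both conditions say that $X_a$ and $X_a^\star$ have no proper common invariant subspace there. Third, the irreducibility of $V$ required in \cite{CZ} is automatic. An invariant subspace is a sum of lines $V^{(a)}_\lambda$ for every $a$, and by (F4) the set of labels is independent of $a$ and stable under changing one coordinate.

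Pairs are classified up to \emph{equivalence}: isomorphisms preserving the labels, and changes of the operators which preserve all the spaces
\[
H_a=\spn(1,X_1,\dots,X_a),\qquad H_a^\star=\spn(1,X_a^\star,\dots,X_M^\star).
\]
For $M=2$ these are the changes of \cite[Proposition 3.5]{CZ}. The definition is invariant under the duality $X_a\leftrightarrow X^\star_{M+1-a}$.

Put $\xi_a=|x_{<a}|$, $\eta_a=|i_{>a}|$ and $d_a=N-\xi_a-\eta_a$. Fixing $x_{<a}$ and $i_{>b}$ gives a \emph{subpair} of rank $b-a+1$ and size $N-\xi_a-\eta_b$. For $b=a$ it is a Leonard system $\Lambda_a(x_{<a},i_{>a})$ of diameter $d_a$, formed by $(X_a,X_a^\star)$, which we call a \emph{fibre}. The \emph{top systems} are $\Lambda_a=\Lambda_a(0,0)$.

\begin{lemm}\label{lem:desc}
Increasing $i_c$ by one, for $c>a$, replaces $\Lambda_a(x_{<a},i_{>a})$ by its descendent. Dually, increasing $x_b$ by one, for $b<a$, replaces its dual by the descendent of the dual. Moreover, the matrix entry of $X_c$ from $V_\bi^\star$ to $V^\star_{\bi+\epsilon_c}$ is non-zero whenever $|\bi|<N$.
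\end{lemm}
\begin{proof}
We show by descending induction on $a<c$ that the entries of $X_c$ from $V^{(a)}_\lambda$ to $V^{(a)}_{\lambda+\epsilon_c}$ are non-zero. For $a=c-1$ this is (F4). Suppose it holds for some $a\geq1$. The component of $X_c$ which shifts $i_{>a}$ by $\epsilon_c$ commutes with $X_1,\dots,X_a$. It is a non-zero map between the two fibres, and by locality it shifts $i_a$ by $0$ or $-1$. Lemma \ref{lem:cont} gives both the first assertion and the claim for $a-1$.
\end{proof}

\section{Construction of factorized $A_2$-Leonard pairs}\label{sec:con}

For $M=2$ we write $(X,Y;X^\star,Y^\star)$, $(x,y)$ and $(i,j)$, as in \cite{CZ}. Let $t_x$ and $t'_j$ be the eigenvalues of $X$ and $Y^\star$. Let $\Phi_j$ be the system $(X,X^\star)$ at fixed $j$, and let $\Phi'_x$ be the system $(Y^\star,Y)$ at fixed $x$, which is the dual of the system $\Psi_x$ of \cite{CZ}. Primes always refer to the second family.

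\subsection{Necessary and sufficient constraints}

Let $D_x(j)$ and $a_x(j)$ be the coefficient $D_x$ and the diagonal entry in \eqref{eq:model} for $\Phi_j$. For $x+j\leq N-2$ put
\[
\rho(x,j)=\frac{D_{x+1}(j+1)}{D_{x+1}(j)},\qquad \rho'(x,j)=\frac{D'_{j+1}(x+1)}{D'_{j+1}(x)} .
\]

\begin{prop}\label{prop:C}
Let $\Phi_j$ and $\Phi'_x$, $0\le j,x\le N$, be Leonard systems with eigenvalues $t_0,\dots,t_{N-j}$ and $t'_0,\dots,t'_{N-x}$. They come from a factorized $A_2$-Leonard pair if and only if:
\begin{itemize}
\item[\textup{(C1)}] $\Phi_{j+1}$ is the descendent of $\Phi_j$, and $\Phi'_{x+1}$ is the descendent of $\Phi'_x$;
\item[\textup{(C2)}] for each $x$, $a_x(j)$ is affine in $t'_j$, and for each $j$, $a'_j(x)$ is affine in $t_x$;
\item[\textup{(C3)}] $\rho\rho'=1$ and $\displaystyle \rho(x,j)^2=\frac{(t'_{j+1}-t'_{N-x})(t_x-t_{N-j})}{(t'_j-t'_{N-x})(t_{x+1}-t_{N-j})}$.
\end{itemize}
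The pair is then unique up to isomorphism.
\end{prop}
\begin{proof}
Given a pair, the models \eqref{eq:model} of the $\Phi_j$ provide a basis $e_{x,j}$ of common eigenvectors of $X$ and $Y^\star$, namely the indicator functions of the points. The models of the $\Phi'_x$ provide a second basis $e'_{x,j}=g(x,j)e_{x,j}$. Conversely, two families of systems and a nowhere vanishing function $g$ define four operators satisfying (F1)--(F4). Multiplying $g$ by a function of $x$ or of $j$ does not change them. Hence only
\[
\square g(x,j)=\frac{g(x,j)\,g(x+1,j+1)}{g(x+1,j)\,g(x,j+1)}\qquad(x+j\le N-2)
\]
matters, and these non-zero numbers can be prescribed freely. It remains to express the locality of $Y$ and $X^\star$ and the existence of the form.

Write $Y=Y_++Y_0+Y_-$ according to the shift of $j$. At fixed $j$, $Y_0$ is the multiplication by $a'_j(x)$. It is tridiagonal in $i$ if and only if this function lies in $\cP_1$, as one sees by applying it to $1$. Next,
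\[
Y_+e_{x,j}=D'_{j+1}(x)\,\frac{g(x,j+1)}{g(x,j)}\,e_{x,j+1}.
\]
By Lemma \ref{lem:cont}, $Y_+$ is local if and only if each $\Phi_{j+1}$ is the descendent of $\Phi_j$ and this coefficient is independent of $x$. The latter condition is $\square g=1/\rho'$. The same argument for $X^\star$ gives the other halves of (C1) and (C2), and $\square g=\rho$.

A form for which the four operators are self-adjoint is diagonal in the basis $e_{x,j}$. It must satisfy $\langle e_{x,j},e_{x,j}\rangle\propto w_j(x)$ at fixed $j$ and $\langle e'_{x,j},e'_{x,j}\rangle\propto w'_x(j)$ at fixed $x$. It therefore exists if and only if $(\square g)^2=\square w'/\square w$, which under (C1) is the second equation of (C3). Finally, $Y_-$ is the adjoint of $Y_+$, so it is local when $Y_+$ is, and likewise for $X^\star$.
\end{proof}

\subsection{Resolution of the constraints (C1) and (C3)}

Let $N\geq2$. If $N\geq3$, Lemma \ref{lem:BI} applied to $\Phi_{N-3}$ and $\Phi'_{N-3}$ gives $\beta,\beta'\neq-2$. So $t$ and $t'$ have lattices $(p,\tau)$ and $(p',\tau')$. By Proposition \ref{prop:L}, (C1) says that in the models \eqref{eq:model}
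\begin{equation}\label{eq:chain}
X^\star=c_jL_{N-j}+z_j,\qquad Y=c'_xL'_{N-x}+z'_x,
\end{equation}
for admissible $\bv,\bv'$, scalars $z_j,z'_x$, and non-zero scalars $c_j,c'_x$ with $c_0=c_0'=1$. Put
\[
r_j=\frac{c_{j+1}}{c_j},\quad r'_x=\frac{c'_{x+1}}{c'_x},\quad \sigma_n=\tau'_{2N+1-n},\quad
R_n=\frac{\sigma_n\tau_{n+1}}{\sigma_{n+1}\tau_n},\quad K_k=\frac{[k]\,[k-1]'}{[k-1]\,[k]'} .
\]
With $n=N+x-j$ and $k=N-x-j$, formula \eqref{eq:BD} gives $\rho=r_j\tau_n/\tau_{n+1}$ and $\rho'=r'_x\sigma_{n+1}/\sigma_n$. The fraction in (C3) equals $K_k\sigma_n\tau_n/(\sigma_{n+1}\tau_{n+1})$. Writing $\rho^2=\rho/\rho'$, we see that (C3) is equivalent to
\begin{equation}\label{eq:key}
r_jr'_x=R_{N+x-j},\qquad r_j/r'_x=K_{N-x-j}\qquad(x+j\le N-2).
\end{equation}

\begin{lemm}\label{lem:cross}
For $N\geq3$ put $C_n=\dfrac{[2]^2}{[3]}\dfrac{\tau_{n-1}\tau_{n+1}}{\tau_n^2}$. Then \eqref{eq:key} implies $C_n=C'_{2N+1-n}$ for $3\le n\le2N-2$.
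\end{lemm}
\begin{proof}
Let $x+j=N-3$, so that $n=2x+3$. Comparing \eqref{eq:key} at $(x,j)$, $(x+1,j)$ and $(x,j+1)$ gives $r_j^2=R_nK_3=R_{n+1}K_2$ and $(r'_x)^2=R_n/K_3=R_{n-1}/K_2$. Hence $R_n/R_{n-1}=K_3/K_2$ for all $3\le n\le2N-2$, which is a rewriting of the claim.
\end{proof}

\begin{prop}\label{prop:lat}
Let $N\geq4$. Then \eqref{eq:key} holds if and only if $p,p'$ can be chosen so that $p=p'$, all the $r_j,r'_x$ with $j,x\le N-2$ are equal to one number $r$, and
\[
\textup{(a)}\quad r=1,\ \ \tau'_n\propto\tau_{2N+1-n},\qquad\text{or}\qquad\textup{(b)}\quad r=\pm p,\ \ \tau_n\propto\tau'_n\propto p^n .
\]
\end{prop}
\begin{proof}
Sufficiency is immediate. Assume \eqref{eq:key}. We have $[3]=\beta+1$ and $[4]=[2]\beta$, so $\beta,\beta'\notin\{0,-1,-2\}$. The four points with $x\in\{0,1\}$ and $j\in\{N-4,N-3\}$ give $K_2K_4=K_3^2$, that is,
\begin{equation}\label{eq:b1}
\frac{\beta(\beta+2)^2}{(\beta+1)^3}=\frac{\beta'(\beta'+2)^2}{(\beta'+1)^3}.
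\end{equation}
The recurrence \eqref{eq:tau} implies the Somos-type identity $\tau_{n+2}\tau_{n-2}=[2]^2\tau_{n+1}\tau_{n-1}-[3]\tau_n^2$, which reads $C_{n-1}C_n^2C_{n+1}=[2]^8[3]^{-3}(C_n-1)$. For $n=4$ the left side is non-zero. The same identity for $C'$ and Lemma \ref{lem:cross} thus give
\begin{equation}\label{eq:b2}
\frac{(\beta+2)^4}{(\beta+1)^3}=\frac{(\beta'+2)^4}{(\beta'+1)^3}.
\end{equation}
The quotient of \eqref{eq:b2} by \eqref{eq:b1} shows that $\beta'=\beta$ or $\beta'=4/\beta$. In the second case \eqref{eq:b2} becomes
\[
0=\beta(\beta+4)^3-16(\beta+1)^3=(\beta-2)^3(\beta+2),
\]
so $\beta'=\beta$ again. We may therefore take $p'=p$. Then $K_k=1$, all the $r_j,r'_x$ are equal, and $R_n=r^2$ gives $\sigma_n\propto r^{-2n}\tau_n$ for $2\le n\le 2N-1$.

If $r^2=1$ we obtain (a), after replacing $p$ by $-p$ if necessary. If $r^2\ne1$, comparing the recurrences of $\sigma$ and $\tau$ gives $\tau_{n+1}=r^2\tau_{n-1}$, and so $[2]\tau_n=(1+r^2)\tau_{n-1}$, for $n=3,4$. Thus $\tau$ is geometric. After replacing $p$ by $p^{-1}$ if necessary, $\tau_n\propto p^n$, $r^2=p^2$ and $\sigma_n\propto p^{-n}$. This is (b).
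\end{proof}

\section{List of factorized $A_2$-Leonard pairs}\label{sec:list}

\subsection{The case $N\geq4$}

\begin{theo}\label{thm:main}
For $N\geq2$ and admissible parameters, each row of the following table defines a factorized $A_2$-Leonard pair. For $N\geq4$, every factorized $A_2$-Leonard pair is equivalent to one of these.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c}
 &\text{lattices }(p'=p)&X^\star\text{ in }\Phi_j&Y\text{ in }\Phi'_x&r\\ \hline
\mathrm{(H)}&\tau_n=\tau'_n=p^n&\sH_{N-j}&\sH'_{N-x}&p\\
\mathrm{(H^-)}&\tau_n=\tau'_n=p^n&(-p)^j\,\sB_{N-j}&(-p)^x\,\sB'_{N-x}&-p\\
\mathrm{(R)}&p=1,\ \ \tau_n=n+\gamma,\ \ \tau'_n=n-2N-1-\gamma&\sR_{N-j}&\sR'_{N-x}&1\\
\mathrm{(Q)}&\tau\text{ arbitrary},\ \ \tau'_n=\tau_{2N+1-n}&\sB_{N-j}&\sB'_{N-x}&1
\end{array}
\]
The parameters $\bv,\bv'$ in \textup{(H)} are independent, as are $(\mu,\nu)$ and $(\mu',\nu')$ in \textup{(R)}.
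\end{theo}
\begin{proof}
Each row has the form \eqref{eq:chain} and satisfies \eqref{eq:key}. The diagonal entries $a_x(j)$ vanish in (H$^-$) and (Q), are independent of $j$ in (R), and are affine in $(-j)_q$ in (H) by \eqref{eq:H}. The same holds for $a'_j(x)$. Thus (C2) holds and Proposition \ref{prop:C} applies.

Conversely, let $N\geq4$ and apply Proposition \ref{prop:lat}. By (C2), the numbers
\[
k_j=a_0(j)-a_1(j)=r^jh(N-j)\qquad(0\le j\le3)
\]
are affine in $t'_j$. We distinguish three cases.

In case (a) with $p\neq1$, the sequence $k_j$ satisfies the recurrence \eqref{eq:tau}, so $k_3-k_0=([2]+1)(k_2-k_1)$. On the other hand $t'_3-t'_0=[3](t'_2-t'_1)$, and $[3]=([2]+1)([2]-1)$ differs from $[2]+1$, since $[3]\ne0$ and $[2]\neq2$. Hence $k_j$ is constant, and the recurrence forces $k_j=0$. So $\Phi_0$ is bipartite, which leads to (Q).

In case (a) with $p=1$, $\tau_n$ is affine in $n$. If it is constant, we are in case (b). Otherwise we may take $\tau_n=n+\gamma$. Then $t'_j$ has degree exactly two in $j$ while $k_j$ has degree at most one. Hence $h$ is constant, which leads to (R).

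In case (b), $r=p$ leads to (H). If $r=-p$, then $(-1)^jk_j$ is also affine in $t'_j$, by \eqref{eq:H}. Two affine functions which agree at $j=0,2$ and are opposite at $j=1,3$ vanish. So $\Phi_0$ is bipartite, which leads to (H$^-$).

The same arguments apply to $Y$. After a rescaling, $X^\star$ differs from the operator in the table by a scalar depending on $j$. By (C2) for $x=0$, this scalar is affine in $t'_j$, so it is removed by an equivalence. The same holds for $Y$.
\end{proof}

\subsection{The cases $N\leq3$}

\begin{theo}\label{thm:small}
Let $\Phi_0,\Phi'_0$ be Leonard systems of diameter $N$. Up to equivalence, the factorized $A_2$-Leonard pairs which extend them are as follows. For $N=1$ there is exactly one. For $N=2$ there are exactly two. For $N=3$ there is none unless $\beta,\beta'\neq-2$, $C_3=C'_4$ and $C_4=C'_3$. In that case they correspond to the roots of $r_0^2=R_3K_3$ such that, with $r'_0=r_0/K_3$, $r_1=K_2r'_0$ and $r'_1=r_0/K_2$, the triples
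\[
\big(h(3),\,r_0h(2),\,r_0r_1h(1)\big),\qquad\big(h'(3),\,r'_0h'(2),\,r'_0r'_1h'(1)\big)
\]
are affine in $(t'_0,t'_1,t'_2)$ and $(t_0,t_1,t_2)$ respectively.
\end{theo}
\begin{proof}
The condition (C2) on $a_0(j)$ only fixes the scalars $z_j$ up to equivalence, and the condition on $a_x(j)$ is empty for $x\geq N-1$. For $N=1$ there is no other constraint. For $N=2$, \eqref{eq:key} has two solutions $\pm(r_0,r'_0)$, which give opposite values of the invariant $\rho$. For $N=3$, the proof of Lemma \ref{lem:cross} shows that the six equations \eqref{eq:key} are equivalent to the stated ones. The conditions on the triples are (C2) for $a_1(j)$ and $a'_1(x)$.
\end{proof}

The bound $N\geq4$ in Theorem \ref{thm:main} is sharp. For $N=3$, take generic lattices as in (Q) and $r_0=1$. Each of $\bv,\bv'$ is then subject to a single linear equation. There are therefore admissible solutions close to the bipartite one which are not bipartite.

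\subsection{Comparison with the conjectured list}

\begin{coro}\label{cor:conj}
Conjecture 6.1 of \cite{CZ} holds. The list of \cite{CZ} is the family \textup{(H)}, and it is exhaustive if and only if $N=1$. No system of Bannai--Ito type $(\beta=-2)$ occurs as $\Phi_0$ or $\Phi'_0$ for $N\geq3$.
\end{coro}
\begin{proof}
By \eqref{eq:chain}, the arrays of all the $\Phi_j$ are affine transforms of \eqref{eq:array} with the same $(p,\tau,\bv)$, and likewise for the $\Phi'_x$. This is the first assertion. The last one was proved before \eqref{eq:chain}.

With $d=N-j$ and $(\alpha_1,\alpha_2,\alpha_3)=m^\star(1,s^\star q^{N+1},r)$ in the notation of \cite[Section 7]{CZ}, \eqref{eq:Harray} is their $q$-Hahn array. Their three limits are the cases $\alpha_1=0$, $\alpha_2=0$ and $\alpha_3=0$. For $p=\tau_n=1$, \eqref{eq:array} is their Hahn array if $v_1\neq0$ and their Krawtchouk array if $v_1=0$. Their $\Psi_x$ are the duals of the same arrays. So their list is (H). It contains all the pairs with $N=1$, since every system of diameter one is of Krawtchouk kind.

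Finally, $t$ and $t'$ are invariants of the spaces $H+\mathbb{C}1$ and $H^\star+\mathbb{C}1$ up to affine maps, even if bases and labels are forgotten. Indeed, suppose that non-zero elements $b_1X+b_2Y$ and $b_3Y^\star+b_4X^\star$ commute. The entry of the commutator from $e_{0,N}$ to $e_{1,N-1}$ gives $b_2b_4=0$, and then $b_2=b_4=0$ because $[X,X^\star]$ and $[Y,Y^\star]$ are non-zero. This identifies $X$ and $Y^\star$, whose eigenvalues are ordered by their multiplicities. In (H), $t'$ is an affine image of $t$. In (R) with $N\geq2$, this fails unless $\gamma=-N-\frac12$, and generic parameters are admissible.
\end{proof}

A small counterexample can be checked by hand. Take (R) with $N=2$, $\gamma=\mu=\mu'=1$ and $\nu=\nu'=0$, so that $t=(0,2,6)$ and $t'=(0,-5,-8)$. In an orthonormal basis indexed by $(x,j)$, the matrices $X^\star$ and $Y$ are symmetric with zero diagonal. The off-diagonal entries of $X^\star$ are $\sqrt{8/3},\sqrt{4/3}$ for $j=0$ and $1$ for $j=1$. Those of $Y$ are $\sqrt{3/2},\sqrt{5/2}$ for $x=0$ and $1$ for $x=1$.

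\subsection{Polynomials of Tratnik type}

Let $u_d$ be the polynomial \eqref{eq:u} of $L_d$. The lines $V^\star_{(i,j)}$ and $V_{(x,y)}$ are spanned by $\sum_xu_{N-j}(x,i)e_{x,j}$ and $\sum_ju'_{N-x}(j,y)e'_{x,j}$. For the pairs of Theorem \ref{thm:main} one has $\square\langle e_{x,j},e'_{x,j}\rangle=\rho\,\square w=r[k-1]/[k]$, with $k=N-x-j$. Up to normalization, the entries of the transition matrix are therefore
\begin{equation}
T_{i,j}(x,y)=r^{xj}\,\frac{[N-x]!\,[N-j]!}{[N]!\,[N-x-j]!}\;u_{N-j}(x,i)\,u'_{N-x}(j,y)
\end{equation}
for $x+j\le N$, and zero otherwise. In (R) with $\nu\neq0$, \eqref{eq:u} and \eqref{eq:array} give the Racah polynomials
\[
u_d(x,i)={}_4F_3\left(\genfrac{}{}{0pt}{}{-i,\ \ i-d+\frac\mu\nu-\frac{\gamma+1}2,\ \ -x,\ \ x+\gamma}{-d,\ \ \frac{\gamma+1}{2},\ \ \frac\mu\nu}\;\middle|\;1\right),
\]
and $u'_d$ has the parameters $\mu',\nu'$ and $\gamma'=-2N-1-\gamma$. In (Q) with $q\ne1$ and $\tau_n=p^n(1-sq^n)$, they give the $q$-Racah polynomials
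\[
u_d(x,i)={}_4\phi_3\left(\genfrac{}{}{0pt}{}{q^{-i},\ -q^{i-d},\ q^{-x},\ sq^x}{q^{-d},\ \sqrt{sq},\ -\sqrt{sq}}\;\middle|\;q,q\right),
\]
and, for $s\neq0$, $u'_d$ has the parameter $s'=q^{-2N-1}/s$.

\section{Factorized $A_M$-Leonard pairs}\label{sec:M}

In this section $M\geq3$ and $N\geq4$. Leonard systems $\Lambda_1,\dots,\Lambda_M$ of diameter $N$ are called \emph{linked} if, for each $a<M$, there is a number $q_a$ such that the $n$-th eigenvalue of $\Lambda_a$ and the $n$-th dual eigenvalue of $\Lambda_{a+1}$ are both affine in $(-n)_{q_a}$. The two sequences of a system have the same $\beta$, so $q_a=q_{a-1}^{\pm1}$.

Let $\Lambda_a[\xi,\eta]$ be obtained from $\Lambda_a$ by passing $\eta$ times to the descendent, and $\xi$ times to the descendent of the dual. We shall see that the order is irrelevant. Let $u_a$ be the polynomial $u(x_a,i_a)$ of $\Lambda_a[\xi_a,\eta_a]$, taken to be zero unless $x_a,i_a\le d_a$. For $\chi\neq0$ put
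\begin{equation}\label{eq:TM}
T(\bx,\bi)=\chi^{x_1i_M}\,u_1\prod_{a=2}^MU_a,\qquad U_a=\frac{(d_a)_{q_{a-1}}!}{(d_a-i_a)_{q_{a-1}}!}\,u_a .
\end{equation}

\begin{theo}\label{thm:M}
Up to equivalence, the factorized $A_M$-Leonard pairs are exactly the pairs whose top systems are linked and whose transition matrix is \eqref{eq:TM}, up to normalization of its rows and columns, in one of the following cases:
\begin{itemize}
\item[\textup{(1)}] $q_1=\dots=q_{M-1}$ and $\chi=1$;
\item[\textup{(2)}] $q_1=\dots=q_{M-1}$, $\chi=-1$, and $\Lambda_1,\Lambda_M^\star$ are bipartite;
\item[\textup{(3)}] $M=3$, $q_2=q_1^{-1}\neq q_1$, $\chi^2=q_2$, and $\Lambda_1,\Lambda_3^\star$ are bipartite.
\end{itemize}
All such data occur.
\end{theo}

In case (1), $T$ is generically the product of a $q$-Hahn polynomial, $M-2$ affine $q$-Krawtchouk polynomials and a dual $q$-Hahn polynomial. The proof occupies the next three subsections.

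\subsection{Construction}

\paragraph{Contiguity.} Let $a\geq2$ and $q=q_{a-1}$. Let $u$ and $\bar u$ belong to $\Lambda_a[\xi,\eta]$ and $\Lambda_a[\xi+1,\eta]$, of diameters $d$ and $d-1$. Lemma \ref{lem:cont} for the dual systems, and its adjoint, give
\begin{equation}\label{eq:pi}
\begin{aligned}
u(x,i)&=(1-\pi)\,\bar u(x,i)+\pi\,\bar u(x-1,i)&&(i<d),\\
\frac{(d-i)_q}{(d)_q}\,\bar u(x,i)&=(1-\pi')\,u(x,i)+\pi'\,u(x+1,i)&&(x<d).
\end{aligned}
\end{equation}
Here $\pi,\pi'$ are independent of $i$, and setting $i=0$ shows that the coefficients add up to $1$. For $1<a<M$, formulas \eqref{eq:array} and \eqref{eq:Harray}, applied to the system and to its dual, give the following arrays for $\Lambda_a[\xi,\eta]$, where $\alpha$ is a constant:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&t_x,\ t_i^\star&\varphi_k&(d)_q(1-\pi)&\pi'\\ \hline
q_a=q\neq1&q^{-x},\ q^{-i}&q^{-d}(1-q^k)(1-q^{d-k+1})(\alpha-q^{-k})&q^x(d-x)_q&1-\alpha q^{x+1}\\
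q_a=q=1&x,\ i&\alpha k(d-k+1)&d-x&-\alpha\\
q_a=q^{-1}\neq q&q^{x},\ q^{-i}&\alpha q^{\eta}(1-q^k)(1-q^{d-k+1})&(d-x)_q&\alpha q^{N-\xi-x}
\end{array}
\]
In particular, the two kinds of descent commute. The last two columns follow by comparing the leading coefficients in $t_i^\star$ in \eqref{eq:pi}, using \eqref{eq:u}. Note that $\pi'$ is independent of $\eta$.

\paragraph{Bilinear form.} Take a space with orthonormal bases $V^{(0)},\dots,V^{(M)}$ indexed by $\cD$, where $V^{(a-1)}$ and $V^{(a)}$ are related, at fixed $(x_{<a},i_{>a})$, by the matrix $O_a$ of $\Lambda_a[\xi_a,\eta_a]$. The transition matrix between $V^{(0)}$ and $V^{(M)}$ is $\prod_aO_a(x_a,i_a)$. We claim that it is $\sim T$, where $\sim$ denotes equality up to a non-vanishing factor $f(\bx)g(\bi)$.

Put $n_a=d_a-x_a=d_{a+1}-i_{a+1}$ for $a<M$. Since $d_M$ depends only on $\bx$,
\[
T\sim\Pi\prod_au_a,\qquad \Pi=\chi^{x_1i_M}\,\frac{\prod_{1<a<M}(d_a)_{q_{a-1}}!}{\prod_{a<M}(n_a)_{q_a}!}.
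\]
For $a<M$, a descent from diameter $d$ multiplies $w(x)/w(0)$ by $(d-x)_{q_a}/(d)_{q_a}$, and dually for $a>1$. So the weights of $\Lambda_a[\xi_a,\eta_a]$ satisfy
\[
\frac{w(x_a)}{w(0)}\sim\frac{(d_a)_{q_a}!}{(n_a)_{q_a}!}\quad(a<M),\qquad
\frac{w^\star(i_a)}{w^\star(0)}\sim\frac{(d_a)_{q_{a-1}}!}{(n_{a-1})_{q_{a-1}}!}\quad(a>1),
\]
and the two omitted ratios are $\sim1$. Also $w(0)\sim1$. This is clear for $a=1,M$. For the other $a$, summing the second relation \eqref{eq:pi} at $x=0$ against $w^\star$ shows that increasing $\xi$ divides $w^\star(0)$ by $1-\pi'$, which is independent of $\eta$. In case (3) we have moreover
\begin{equation}\label{eq:flip}
(d_2)_{q_2}!=q_1^{-d_2(d_2-1)/2}\,(d_2)_{q_1}!\sim\chi^{2x_1i_3}\,(d_2)_{q_1}! .
\end{equation}
Fix a square root of each factorial and of each normalizing factor above, and use these roots in \eqref{eq:O}. Then $\prod_aO_a\sim T$ up to a sign depending only on $(x_1,i_M)$, which we absorb in $O_2$. This proves the claim. The formula for $\Pi$ and \eqref{eq:flip} also show that, up to $\sim$, duality turns $T$ into a function of the same form, with $\chi^{-1}$ in place of $\chi$.

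\paragraph{Difference relations.} Put $x_{M+1}=N-|\bx|$ and $m_a=x_a+\dots+x_{M+1}$, so that $d_a=m_a-\eta_a$. For $a\geq2$, regard $F_a=\prod_{b\geq a}U_b$ as a function of independent variables $x_a,\dots,x_{M+1}\geq0$ with $m_a\le N$. It vanishes if $m_a<\eta_{a-1}$. Let $S_b$ be the shift $x_b\to x_b+1$.

We construct operators $\cA_a$ and $\cB_a$, which are combinations of the $S_b^{-1}$ and of the $S_b$ ($b\geq a$) respectively, with coefficients independent of $\bi$, such that
\begin{equation}\label{eq:AB}
\cB_aF_a=F_a\quad(\text{if }m_a<N),\qquad \cA_aF_a=Z_a\,(m_a-\eta_{a-1})_{q_{a-1}}F_a .
\end{equation}
Here $Z_a=1$, except that $Z_2=q_1^{i_3}$ in case (3). In terms of $U_a=U(x;d)$, relations \eqref{eq:pi} read
\begin{align*}
(d-i)_q\,U(x;d)&=(d)_q\big((1-\pi)U(x;d-1)+\pi U(x-1;d-1)\big),\\
U(x;d-1)&=(1-\pi')U(x;d)+\pi'U(x+1;d),
\end{align*}
and they now hold for every $i$. For $a=M$ they are exactly \eqref{eq:AB}, because $\eta_M=0$. For $a<M$, with $q=q_{a-1}$, put
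\[
\cB_a=(1-\pi')\cB_{a+1}+\pi'S_a,\qquad
\cA_a=\begin{cases}q^{x_a}\cA_{a+1}+(x_a)_qS_a^{-1}&\text{in cases (1), (2)},\\ q^{m_3-1}\cA_3+q^{m_3}(x_2)_qS_2^{-1}&\text{in case (3)},\end{cases}
\]
where $\pi'$ is taken at $x=x_a$ and $N-\xi=m_a+1$. Every term of $\cB_{a+1}$ raises $d_a$ by one, every term of $\cA_{a+1}$ lowers it by one, and $m_{a+1}-\eta_a=d_a-x_a$. So \eqref{eq:AB} follows by descending induction from the two relations above and the table. When $x_a>d_a$, all terms vanish with $F_{a+1}$.

The operator $\cA_a\cB_a$ is local on $\cD$. With $q=q_{a-1}$, it multiplies $T(\cdot,\bi)$ by $Z_a\big((m_a)_q+q^{m_a}(-\eta_{a-1})_q\big)$. Hence the operator $X_a^\star$ with eigenfunctions $T(\cdot,\bi)$ and eigenvalues $Z_a(-\eta_{a-1})_{q_{a-1}}$ is local for $a\geq2$. In case (3) we use here that $Z_2$ is affine in the eigenvalue of $X_3^\star$. With the coefficients \eqref{eq:H} of $\Lambda_1$, define also the local operator
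\[
X_1^\star=\begin{cases}\mathsf b_{x_1}(S_1\cA_2-\cA_2\cB_2)+\mathsf d_{x_1}(S_1^{-1}\cB_2-1)&\text{in case (1)},\\ \mathsf b_{x_1}S_1\cA_2+\mathsf d_{x_1}S_1^{-1}\cB_2&\text{in cases (2), (3)}.\end{cases}
\]
By \eqref{eq:AB}, in case (1) it acts on the factor $u_1$ of $T$ as $\sH_{d_1}$. In the other cases $\chi^{2i_M}Z_2=1$, so it acts as $\chi^{-i_M}$ times the off-diagonal part of $\sH_{d_1}$. That part differs from $\sH_{d_1}$ by a scalar, since $\Lambda_1$ is bipartite.

Thus each $X_a^\star$ is diagonal on $V^{(0)}$ and local for $V^{(M)}$. Its eigenvalue depends only on $i_{\geq a}$, and for fixed $i_{>a}$ it is an invertible affine function of the dual eigenvalue of $\Lambda_a[\xi_a,\eta_a]$. Duality provides the operators $X_a$. Conditions (F1)--(F4) hold by the construction of the bases $V^{(a)}$. This proves that all the data of Theorem \ref{thm:M} occur. In case (1), the eigenvalue of $X_a$ is $(-x_1-\dots-x_a)_{q_1}$ for $a<M$.

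\subsection{Rigidity}

Consider now any factorized $A_M$-Leonard pair. By Lemma \ref{lem:desc}, the top systems determine all the fibres up to affine transformations. They therefore determine the squares of the entries $\prod_aO_a$ of the orthogonal transition matrix. These entries are non-zero if $\bx=0$ or $\bi=0$. We may thus identify $V$ with the functions on $\cD$, so that $V_0^\star$ consists of the constants and the $X_a$ are multiplication operators. The weight $W$ of the form is determined by the top systems. Let $\widehat T(\cdot,\bi)$ span $V_\bi^\star$, with $\widehat T(0,\bi)=1$, and put $f_a=\widehat T(\cdot,\epsilon_a)$.

Order $\cD$ by $|\bi|$, and then lexicographically by $i_M,i_{M-1},\dots$. By locality and Lemma \ref{lem:desc}, the highest component of the function $X_1^{i_1}\cdots X_M^{i_M}$ is on $V_\bi^\star$. This has three consequences.
\begin{itemize}
\item[(G1)] $H_a=\spn(1,f_1,\dots,f_a)$. Every local multiplication operator lies in $H_M$, as one sees by applying it to $1$.
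\item[(G2)] $\widehat T(\cdot,\bi)$ is a polynomial of degree $|\bi|$ in the $X_a$. The lines with $i_{>a}=0$ span the functions of $x_{\le a}$.
\item[(G3)] $W$ and the spaces $H_a$ determine the lines $V_\bi^\star$ by orthogonalization. By the dual of (G1), they determine the pair up to equivalence.
\end{itemize}

For $a<M$, let $G_a$ be the orthogonal projection of $f_{a+1}^2$ on the functions of $x_{\le a}$. By locality, $G_a\in H_a$. Consider the tridiagonal matrix of $f_{a+1}$ on the fibre $\Lambda_{a+1}(x_{\le a},0)$. Its $(0,0)$ entry vanishes, since $f_{a+1}$ is orthogonal to the functions of $x_{\le a}$. So $G_a(x_{\le a})$ is the product of its $(0,1)$ and $(1,0)$ entries. In particular, $G_a$ vanishes exactly where $|x_{\le a}|=N$.

\begin{prop}\label{prop:rig}
Two pairs with the same top systems have the same $H_1,\dots,H_{M-1}$. Either they are equivalent, or their functions $f_M$ differ by the factor $(-1)^{x_1}$.
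\end{prop}
\begin{proof}
The function $f_{a+1}^2$ is determined by the top systems, hence so is $G_a$. As $G_a$ depends on $x_a$, we have $H_a=H_{a-1}+\mathbb{C}G_a$. This proves the first claim, and dually $H_2^\star,\dots,H_M^\star$ are determined. By the dual of (G3), each subpair with fixed $x_1<N$ is then determined. So the two functions $f_M$ differ by a factor $\kappa(x_1)=\pm1$, with $\kappa(0)=1$. Both vanish for $x_1=N$.

Let $1\le x<N$. By the dual of (G2), at fixed $i_{>1}$ the function $\widehat T(x\epsilon_1,\cdot)$ is a polynomial of degree $x$ in $\widehat T(\epsilon_1,\cdot)$, whose leading coefficient does not depend on $i_{>1}$. Also $\widehat T(x\epsilon_1,\bi)=\widehat T(x\epsilon_1,(0,i_{>1}))\,u(x,i_1)$, where $u$ belongs to the fibre $\Lambda_1(i_{>1})$. Comparing $i_{>1}=0$ with $i_{>1}=\epsilon_M$ shows that the non-zero number $f_M(x\epsilon_1)/f_M(\epsilon_1)^x$ is determined by the fibres. Hence $\kappa(x)=\kappa(1)^x$, and we conclude by (G3).
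\end{proof}

\subsection{Completeness of the list}

\paragraph{The top systems are linked.} Let $2\le a<M$. Consider the subpairs in the directions $a,a+1$ with $i_{>a+1}=0$, and with $x_{<a}=0$ or $x_{<a}=\epsilon_1$. They have sizes $N$ and $N-1$ and the same lattice $\tau'$. By Lemma \ref{lem:desc} and \eqref{eq:array} applied to $\Lambda_a^\star$, their lattices for $X_a$ are $\tau_n$ and a multiple of $\tau_{n+1}$. Lemma \ref{lem:cross} for the two subpairs gives
\[
C_{n+1}=C'_{2N-1-n}=C_{n+2}\qquad(n=3,4).
\]
If $\Delta\neq0$, this means $\tau_4^2=\tau_5^2=\tau_6^2$. Since $\tau_4+\tau_6=[2]\tau_5\neq0$, we get $\tau_4=\tau_6$ and $\Delta=0$, a contradiction. So $\tau$ is geometric, and so is $\tau'$ by Theorem \ref{thm:main}. Duality covers $a=1$.

Thus, for $1<b<M$, both sequences of $\Lambda_b$ are geometric. Unless $q=1$, neither $\Lambda_b$ nor $\Lambda_b^\star$ is then bipartite. Every rank two subpair of size $N$ involves such a system. It therefore belongs to (H), or has $q=1$ and geometric lattices. In both cases the two systems are linked.

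\paragraph{The diagonal entries.} Let $d=N-\xi_M\geq1$. On the fibre with fixed $x_{<M}$, the operator $f_M$ equals $c(x_{<M})\sH_d$ plus a scalar, where $c\neq0$ and $\sH_d$ belongs to $\Lambda_M^\star$. Its diagonal entry of index $0$ vanishes. Hence $G_{M-1}$ and the diagonal entry $\delta$ of index $1$ are
\begin{equation}\label{eq:delta}
G_{M-1}=c^2\,\mathsf b_0\mathsf d_1\,(d)_{q_{M-1}},\qquad \delta=-c\,p^{-d}h(d),
\end{equation}
where $p^{-d}h(d)$ is affine in $(d)_{q_{M-1}}$. The multiplication by $\delta$ is local on the subpair $i_M=1$. By (G1), $\delta$ coincides for $\xi_M<N$ with an element of $H_{M-1}$.

\paragraph{Equal bases.} Suppose that all the $q_a$ are equal. Compare the pair with the pair of case (1) having the same top systems. If they are not equivalent, their functions $\delta$ differ by $(-1)^{x_1}$, by Proposition \ref{prop:rig}. At the points $x_1\epsilon_1$ with $0\le x_1\le3$, both functions are affine in $(-x_1)_{q_1}$. So they vanish there, and $\Lambda_M^\star$ is bipartite by \eqref{eq:delta}. Dually, $\Lambda_1$ is bipartite. The pair has the same $f_M$ as the pair of case (2), and is equivalent to it.

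\paragraph{Inverse bases.} Suppose first that $M=3$ and $q=q_1=q_2^{-1}\neq q_2$. The subpair $i_3=0$ belongs to (H), with $\alpha'_1=0$ in \eqref{eq:Harray}. So $H_2=\spn(1,q^{-x_1},q^{x_2})$. As $G_2\in H_2$ vanishes for $d=0$, it is proportional to $q^{-x_1}(d)_{1/q}$, and $c^2\propto q^{-x_1}$. Squaring the second relation \eqref{eq:delta}, we get constants with
\[
q^{-x_1}\big(h_0+h_1q^{x_1+x_2}\big)^2=\big(b_0+b_1q^{-x_1}+b_2q^{x_2}\big)^2\qquad(x_1+x_2\le3),
\]
where $h_0=h_1=0$ only if $h=0$. For $x_1=0,1$ this is an identity of quadratic polynomials in $q^{x_2}$, so $h_1^2=b_2^2=qh_1^2$ and $h_1=b_2=0$. Then $h_0^2z=(b_0+b_1z)^2$ for four values of $z$, so $h_0=0$. Thus $\Lambda_3^\star$ is bipartite, and dually so is $\Lambda_1$. The two values of $\chi$ in case (3) give both possibilities allowed by Proposition \ref{prop:rig}.

Finally, suppose that $M\geq4$ and $q_a\neq q_{a-1}$. The preceding argument, applied to the subpair of size $N$ in the directions $a-1,a,a+1$, makes $\Lambda_{a-1}$ and $\Lambda^\star_{a+1}$ bipartite. One of the indices $a\pm1$ lies strictly between $1$ and $M$, which we have seen to be impossible for $q\neq1$. This completes the proof of Theorem \ref{thm:M}. \qed

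\section{Outlooks}\label{sec:out}

For $M\geq3$ we have not classified the pairs with $N\le3$. Theorem \ref{thm:small} suggests that additional solutions exist for $N=2,3$. The classification of the $A_M$-Leonard pairs of \cite{IT} without the factorization hypothesis is not addressed here either.

The proof of Proposition \ref{prop:C} uses the shape of the domain mainly through Lemma \ref{lem:cont}, so it may adapt to the domains of \cite{BC,Zhu}. It would also be useful to know whether the families (R) and (Q), or case (3) of Theorem \ref{thm:M}, occur in modules of Terwilliger algebras.

\end{document}
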